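# A Tight Bound on the Number of Common Edges of Compatible Plane Spanning Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two plane spanning trees on the same point set are *compatible* if their union is plane. For a plane spanning tree $T$ on $n$ points in general position, let $d(T)$ be the smallest number of edges that $T$ shares with a compatible tree. García, Huemer, Hurtado, and Tejel (2014) showed that the worst-case value of $d(T)$ lies between $(n-2)/5$ and $(n-3)/4$.

We close this gap. For every $n\ge3$, the worst-case value is exactly $\max\{1,\lfloor (n-2)/5\rfloor\}$, and a compatible tree meeting this bound can be found in polynomial time. As a consequence, we determine, up to an additive constant, how many degree parity constraints may have to be violated when a plane tree is augmented without crossings.

## 1 Introduction

Replacing a network while it remains in service is a familiar task. New cables or tracks are laid beside the old ones, which they must not cross, and the old ones are removed afterwards. Sometimes a site is so enclosed by old links that no new link can reach it, and part of the old network has to stay. In geometric graph theory, such a replacement is modeled by two *compatible* graphs, that is, plane straight-line graphs on the same points whose union is again plane.

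Perfect matchings are the best understood example. Aichholzer et al. [2] conjectured that every plane perfect matching with an even number of edges has a compatible perfect matching with which it shares no edge. Ishaque, Souvaine, and Tóth [11] proved this conjecture.

Spanning trees behave differently. The center of a star is already joined to all other points, so every other spanning tree reuses one of its edges. For a plane spanning tree $T$, define
$$d(T)=\min\{\,|T\cap T'| : T' \text{ is a plane spanning tree compatible with } T\,\}.$$

**Question.** How large can $d(T)$ be for a tree on $n$ points in general position?

García, Huemer, Hurtado, and Tejel [9] constructed trees with $d(T)\ge (n-2)/5$ and proved an upper bound of $(n-3)/4$, small cases aside. To our knowledge, neither bound has been improved since.

### 1.1 Our contributions

We answer the question for every $n$.

**Theorem 1.** *For $n\ge3$, the maximum of $d(T)$ over all plane spanning trees on $n$ points in general position is $\max\{1,\lfloor (n-2)/5\rfloor\}$. Given $T$, a compatible tree sharing at most this many edges with $T$ can be computed in polynomial time.*

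The upper bound is new, while the lower bound is that of [9]. The main step is a structural result, which shows that the obstructions can be confined to vertex-disjoint stars.

**Theorem 2.** *Every plane spanning tree $T$ is contained in a triangulation $\Delta$ for which one of the following holds.*

1. *The graph $\Delta\setminus T$ has at most two components.*
2. *The graph $\Delta\setminus T$ consists of one component and a set of isolated vertices. The closed neighborhoods of these vertices in $T$ are pairwise disjoint and contain no vertex of the convex hull.*

Each such neighborhood has at least four vertices, so Theorem 2 already gives a bound of about $n/4$. To reach $n/5$, we show that a neighborhood that is too cheap can either be eliminated by a local retriangulation or be charged to another part of the tree.

The same triangulation yields a bound for augmentation under parity constraints.

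**Corollary 3.** *Let $T$ be a plane spanning tree on a set $P$ of $n\ge3$ points in general position, and let $R\subseteq P$. One can add edges to $T$ without crossings so that, with at most $\max\{2,\lfloor (n+3)/5\rfloor\}$ exceptions, a vertex receives an odd number of new edges if and only if it lies in $R$. For some $T$ and $R$, at least $\lfloor (n-2)/5\rfloor$ exceptions are necessary.*

**Outline.** Section 1.2 discusses related work, and Section 2 contains the definitions. We prove Theorem 2 in Section 3, and Theorem 1 and Corollary 3 in Section 4.

### 1.2 Further related work

Any two plane spanning trees are connected by $O(\log n)$ compatible steps [1], and $\Omega(\log n/\log\log n)$ steps are sometimes needed [6]. If different trees may cross each other, then every point set admits $\lfloor n/3\rfloor$ edge-disjoint plane spanning trees [5]; see also [4]. Matchings compatible with a given tree or polygon are studied in [3, 12]. Parity constraints are studied in [7, 8], where the connection to compatible spanning trees is also used. Hurtado and Tóth [10] survey plane augmentation problems.

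We use two known ideas. Passing to a triangulation that contains $T$ follows [9]. Extending edges to obtain a convex subdivision with a dual tree is a standard tool for compatible matchings [2, 11]. All facts that we need about them are proved below.

## 2 Preliminaries

Throughout, $P$ is a set of $n\ge3$ points with no three collinear, and $T$ is a plane spanning tree on $P$. The edges of $T$ are *black*, and all other segments between points of $P$ are *red*. Degrees, neighbors, and leaves always refer to $T$. We write $N[v]$ for the set consisting of $v$ and its neighbors. A vertex is *interior* if it is not on the convex hull.

**Pockets and corners.** Add all convex hull edges to $T$. The bounded faces of the resulting graph are the *pockets*. They are simply connected, and by Euler's formula there are as many pockets as red hull edges. Since $T$ has no cycle, every pocket has a red hull edge on its boundary. Hence it has exactly one, called its *lid*.

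A *corner* is an angle of a pocket at a vertex. At an interior leaf, this angle is $2\pi$. There are three kinds of corners:

- A *reflex corner* has an angle larger than $\pi$.
- A *lid corner* lies between a lid and a black edge.
- A *plain corner* is a convex angle between two black edges.

Every pocket has two lid corners. An interior vertex has at most one reflex corner, and a hull vertex has none.

**Ears and strips.** Let $\Delta$ be a triangulation of $P$ that contains $T$. No triangle has three black sides. A triangle with two black sides is an *ear*. The common vertex of these sides is its *tip*, and its red side is its *base*.

Let $B$ be the multigraph that has a node for every face of $\Delta$, including the outer face, and in which each black edge joins its two incident faces. A cycle of $B$ is a *strip*. It is a *hull strip* if it contains the outer face, and a *star* otherwise. All nodes except the outer face have degree at most two. Thus every triangle of a strip is an ear, and distinct strips share no triangle and no edge. Let $s(\Delta)$ be the number of strips.

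**Lemma 4.**

1. *The graph $\Delta\setminus T$ has $s(\Delta)+1$ components. In particular, $d(T)\le s(\Delta)$.*
2. *The stars are exactly the sets of all triangles around an interior vertex that has no red edge in $\Delta$. We call this vertex the* center *of the star.*

*Proof.* (1) Let $\Delta$ have $f$ faces, $e_b$ black edges, and $e_r$ red edges. Let $c$ and $c_B$ be the numbers of components of $\Delta\setminus T$ and $B$. The plane graph $\Delta\setminus T$ has $c_B$ faces, so Euler's formula gives
$$n-e_r+c_B=1+c \qquad\text{and}\qquad n-e_r-e_b+f=2 .$$
Therefore $c-1=e_b-f+c_B$. This is the cycle rank of $B$, which equals $s(\Delta)$ because the cycles of $B$ are edge-disjoint. A spanning forest of $\Delta\setminus T$ extends to a spanning tree of $\Delta$ by adding $c-1$ black edges, and this tree is compatible with $T$.

(2) The tips of two consecutive ears of a star are either equal or joined by the black edge that the ears share. The tips thus form a closed walk in $T$ that uses no edge twice. Such a walk is trivial, so all ears have the same tip and surround it. The converse is immediate. ∎

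## 3 Structural results on triangulations containing a tree

We first draw red edges into as many plain corners as possible, so that these corners cannot become tips of ears. We then show that the remaining ears form strips only in very restricted ways.

### 3.1 Cells and owners

Process the reflex corners one at a time. At each, extend one of its bounding edges beyond the vertex until the extension hits a black edge, a hull edge, or an earlier extension. By general position, no extension ends at a point of $P$. Each extension splits its corner into two *halves* of angle at most $\pi$, and it splits one region into two. A pocket with $r$ reflex corners is therefore divided into $r+1$ convex *cells*.

For each reflex corner, join the two cells that contain its halves. This defines a tree on the cells of the pocket, the *cell tree*. Indeed, each extension splits one node into two adjacent nodes and distributes the old edges among them.

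The points of $P$ on the boundary of a cell are its *sites*. They are in convex position. A site is *plain* if the angle of the cell there is a plain corner. It is *special* if that angle is a lid corner or a half of a reflex corner. Note that the cells of a pocket have $2r+2$ special sites in total.

The segment between two sites either is a black edge or a lid on the boundary of the cell, or passes through the interior of the cell. Consequently, only consecutive sites can be joined by a black edge, and a special site is joined by a black edge to at most one other site of the cell. We *serve* a plain site by drawing a red segment from it to another site of its cell. A served corner is not the tip of an ear in any triangulation containing this segment.

A cell is *tight* if its sites, in cyclic order, form a black path $a_0,a_1,\dots,a_{p+1}$ with $p\ge1$, in which exactly $a_0$ and $a_{p+1}$ are special.

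**Lemma 5.** *If a cell has at least two special sites and is not tight, then all its plain sites can be served by pairwise non-crossing segments.*

*Proof.* We may assume that there is a plain site. Let $a_1,\dots,a_p$ be a maximal run of consecutive plain sites. It lies between two distinct special sites $a_0$ and $a_{p+1}$.

Suppose first that there are further sites. Join $a_1$ to all of them, and join the one next to $a_{p+1}$ to all of $a_1,\dots,a_p$. These segments do not cross, and they are red because they join non-consecutive sites. Every site other than $a_0$ and $a_{p+1}$ is an endpoint of one of them.

Otherwise, since the cell is not tight, the segment $a_ia_{i+1}$ is red for some $0\le i\le p$. Join $a_{p+1}$ to $a_1,\dots,a_i$, and join $a_i$ to $a_{i+1},\dots,a_p$. Again the segments are red, do not cross, and serve all plain sites. ∎

Call a pocket *ordinary* if it has a cell to which Lemma 5 applies, and *tight* otherwise.

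**Ordinary pockets.** Root the cell tree at a cell to which Lemma 5 applies, and serve all plain sites of that cell. Every other cell is joined to its parent by a reflex corner, say at the vertex $z$. Connect $z$ to all other sites of the cell. This serves all plain sites except possibly one, which is joined to $z$ by a black edge. We call $z$ the *owner* of this unserved corner.

Call a vertex *eligible* if it has a reflex corner in an ordinary pocket. Every owner is eligible, and no vertex owns more than one corner.

**Tight pockets.** Here no cell has more than two special sites. Since $r+1$ cells have $2r+2$ special sites, every cell has exactly two and is therefore tight. In each cell we draw the segment $a_0a_{p+1}$, which is red because $T$ has no cycle. We call the convex polygon $a_0a_1\cdots a_{p+1}$ a *tooth* and this segment its *base*. Every plain corner of a tight pocket is a corner of a tooth.

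Now triangulate everything outside the teeth arbitrarily, keeping $T$ and all red segments drawn so far. Call the resulting plane graph $\Gamma$. An ear of $\Gamma$ outside the teeth has its tip at an unserved corner of an ordinary pocket. We call it an *owned ear*, and its owner is the owner of that corner. The construction has the following properties.

- **(P1)** The owner of an owned ear is an eligible endpoint of its base. Distinct owned ears have distinct owners.
- **(P2)** No endpoint of the base of a tooth, and no endpoint of a black hull edge, is eligible.

For (P2), observe that such an endpoint either lies on the hull or has its only reflex corner in a tight pocket.

### 3.2 Blocks

Call two bounded faces of $\Gamma$ adjacent if they share a black edge. The connected components of this relation are the *blocks*. A block is *closed* if all its faces are teeth or owned ears. Any other block contains a triangle with at most one black side.

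**Lemma 6.** *Every closed block $K$ is of one of the following two types.*

1. *It is a star, and every neighbor of its center owns one of its ears.*
2. *It consists of teeth, and every black edge is a side of one of them.*

*Proof.* Suppose first that $K$ contains an owned ear. Add the boundaries of all faces of $K$ modulo 2. Black edges that are not on the hull cancel. Hence the bases of the faces of $K$, together with the black hull edges of these faces, form a graph $\Lambda$ in which all degrees are even.

Let $C$ be a component of the graph formed by the bases of the owned ears of $K$. Let it have $p$ vertices and $q\ge\max\{1,p-1\}$ edges. By (P1), at least $q$ vertices of $C$ are eligible, so at most one is not. By (P2), an eligible vertex of $C$ has the same degree in $C$ as in $\Lambda$, and this degree is even. By the handshake lemma, all degrees in $C$ are even. It follows that $q\ge p$. By (P1) again, every vertex of $C$ owns an ear whose base is in $C$.

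Now add the boundaries of the ears with bases in $C$ modulo 2, and remove $C$. What remains is a subgraph of $T$ with even degrees, so it has no edges. Thus every black side of one of these ears is shared with another one. These ears therefore make up all of $K$, and they form a star. By Lemma 4(2), the vertices of $C$ are the neighbors of its center. So $K$ is of type 1.

Suppose next that $K$ consists of teeth, and let $E$ be the set of their black sides. Assume that $E\ne T$. Since $T$ is connected, some vertex $u$ has both a black edge in $E$ and a black edge outside $E$. The black edges at $u$ divide the full angle around $u$ into sectors. At least two of these sectors lie between an edge of $E$ and an edge outside $E$.

Consider such a sector, and let $e\in E$ be its bounding edge. The face of $\Gamma$ next to $e$ in this sector is either the outer face or a tooth of $K$. In the latter case, $u$ is not a plain site of the tooth, as otherwise both bounding edges of the sector would belong to $E$. So the tooth meets $u$ within a reflex corner or a lid corner. In all cases, the sector is a reflex corner or contains the exterior angle of the hull at $u$. Its angle therefore exceeds $\pi$. Two disjoint sectors cannot both have this property, so $E=T$ and $K$ is of type 2. ∎

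*Proof of Theorem 2.* It remains to triangulate the teeth. For any black side of a tooth $a_0\cdots a_{p+1}$, there is a triangulation of the tooth with exactly one ear, and this ear contains the given side. To see this, choose an endpoint $a_i$ of the side with $1\le i\le p$. Cut off the triangle $a_{i-1}a_ia_{i+1}$, join $a_{i-1}$ to all $a_j$ with $j>i+1$, and join $a_{p+1}$ to all $a_j$ with $j<i-1$. Every other triangle then has exactly one black side.

In each block that is not of type 1, choose a root face. If the block is not closed, take a triangle with at most one black side. If it is of type 2, take any tooth. Fix a spanning tree of the block with this root. Triangulate each tooth with exactly one ear, and for a tooth other than the root, let this ear contain the black side leading to its parent. Let $\Delta$ be the resulting triangulation.

Suppose that a strip of $\Delta$ contains an ear in a non-root face of such a block. This ear contains the black side leading to the parent face, so the strip also contains an ear in the parent face. By induction, it contains an ear in the root face. Hence no strip meets a block that is not closed, and at most one strip meets a block of type 2.

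If there is a block of type 2, it contains all black edges. Then $s(\Delta)\le1$, and Lemma 4 gives the first alternative.

Otherwise, the strips of $\Delta$ are exactly the blocks of type 1. By Lemma 4, the graph $\Delta\setminus T$ consists of their centers and one further component. Each neighbor of a center owns an ear of that star, so it is interior and is not a neighbor of another center. It is not a center either, because centers have no reflex corner. This gives the second alternative. ∎

## 4 Tight bounds on the number of common edges

### 4.1 The upper bound

Let $\Delta\supseteq T$ be a triangulation without hull strips. We need two definitions.

Enter $\Delta$ through a black hull edge $f$. Whenever the current triangle is an ear, leave it through its other black side. Since there is no hull strip, this walk ends in a triangle with only one black side. We say that $f$ *points to* the vertex opposite that side.

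Let $v$ be a center, and let $a$ be a leaf adjacent to $v$. We call $a$ *wide* if the two ears containing the edge $va$ have angles at $v$ that add up to more than $\pi$.

**Lemma 7.** *Let $\Delta\supseteq T$ be a triangulation without hull strips, and let $a$ be an interior wide leaf adjacent to a center $v$. Then at least one of the following holds.*

1. *There is a triangulation $\Delta'\supseteq T$ without hull strips whose centers form a proper subset of those of $\Delta$.*
2. *There is an interior vertex $y$ of degree at least three whose only red edge in $\Delta$ is $ya$.*
3. *Two black hull edges point to $a$.*

*Proof.* The triangles around $a$ form a simple polygon $L$. Since $a$ is wide, $L$ has a reflex angle at $v$, so it has a diagonal $vx$. This diagonal splits $L$ into two polygons. Let $L'$ be the one that does not contain $a$.

Remove the edges at $a$ that cross $vx$. They are red, because $a$ is a leaf. Then insert $vx$ and triangulate $L'$ arbitrarily. We obtain a triangulation $\Delta'\supseteq T$. Its new triangles are those in $L'$ and the triangle $avx$, whose only black side is $av$.

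The edge $vx$ is red, so $v$ is not a center of $\Delta'$. If $\Delta'$ witnesses (1), we are done. Otherwise it has a center that is not a center of $\Delta$, or it has a hull strip.

Suppose that $y$ is a center of $\Delta'$ but not of $\Delta$. Then $y$ is interior, has degree at least three, and has lost all its red edges. Since $y\ne a$ and only edges at $a$ were removed, its only red edge in $\Delta$ is $ya$. So (2) holds.

Suppose that $\Delta'$ has a hull strip. It crosses two black hull edges, and we let $f$ be either of them. The strip is not a strip of $\Delta$, so it contains a new triangle. Follow it from $f$ to the first new triangle. This is not $avx$, which is not an ear. Hence the strip enters $L'$ through a black side $g$ of $L$.

Up to this point, the strip agrees with the walk from $f$ in $\Delta$. That walk next enters the triangle spanned by $g$ and $a$. The edge $g$ is not incident to $v$, since the edges at $v$ lie on a star of $\Delta$, which cannot be reached from a hull edge. Thus both sides of this triangle at $a$ are red. The walk ends there, so $f$ points to $a$, and (3) holds. ∎

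*Proof of the upper bound in Theorem 1.* Start with the triangulation from Theorem 2. In the first alternative, Lemma 4 gives $d(T)\le1$. In the second alternative, Lemma 4 shows that all strips are stars and that their centers are the isolated vertices.

As long as the retriangulation in Lemma 7 witnesses (1) for some wide leaf, apply it. The set of centers only shrinks, so the process stops after fewer than $n$ steps. Let $\Delta$ be the final triangulation and $I$ its set of centers. The sets $N[v]$ with $v\in I$ are still pairwise disjoint and contain only interior vertices. Since $d(T)\le |I|$, it suffices to show that $5|I|\le n-2$. We may assume that $I\ne\emptyset$.

Give each vertex $x$ the weight $w(x)=\deg(x)-1\ge0$. The total weight is $n-2$.

**Weight of the stars.** Let $v\in I$ have degree $k\ge3$, and let $\ell$ of its neighbors be leaves. Since $N[v]$ contains no hull vertex and $T$ is connected, $\ell\le k-1$. Moreover,
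$$w(N[v])\ \ge\ (k-1)+(k-\ell)\ \ge\ 3 .$$
Call $v$ *light* if $w(N[v])<5$. By the inequality above, a light center has either $k=3$ and $\ell\ge1$, or $k=4$ and $\ell=3$.

Every light center has a wide leaf. If $k=3$, each adjacent leaf is wide, because the third angle at $v$ is smaller than $\pi$. If $k=4$, two of the three leaves are opposite in the cyclic order around $v$. Their two angle sums add up to $2\pi$, and neither equals $\pi$ by general position. So one of these two leaves is wide.

Fix a wide leaf $a(v)$ for each light center $v$. These leaves are distinct, and each satisfies (2) or (3) of Lemma 7. Let $m_2$ be the number of light centers for which (2) holds, and let $m_3$ be the number of the remaining ones. Then
$$\sum_{v\in I}w(N[v])\ \ge\ 5|I|-2m_2-2m_3 .$$

**Weight gained from (2).** Each of the $m_2$ centers yields an interior vertex $y$ with $w(y)\ge2$. These vertices are distinct, because the only red edge at $y$ determines $a(v)$. They also lie outside all sets $N[u]$ with $u\in I$: a center has no red edge, and each of its neighbors lies on two bases of its star. This gives additional weight at least $2m_2$.

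**Weight gained from (3).** A black hull edge points to only one vertex, so there are at least $2m_3$ black hull edges. They form vertex-disjoint paths. Since $T$ is connected and has an interior vertex, every such path is incident to a further black edge. A path with $h$ edges thus has weight at least $(2h+1)-(h+1)=h$. The hull vertices, none of which has been counted so far, therefore have weight at least $2m_3$.

Adding the three contributions gives $n-2\ge5|I|$.

The construction of Section 3, each retriangulation, and the computation of the strips all take polynomial time. The compatible tree is then obtained as in Lemma 4. ∎

### 4.2 The lower bound

The following bound is due to García et al. [9]. We give an explicit construction for completeness.

**Proposition 8.** *For every $n\ge3$, there is a plane spanning tree on $n$ points in general position with $\lfloor (n-2)/5\rfloor$ pairwise non-adjacent vertices at which every red segment crosses a black edge.*

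*Proof.* Let $v=(0,0)$, $a_0=(1,0)$, and $b_0=(-2,3)$. For $j=1,2$, obtain $a_j$ and $b_j$ by rotating $a_0$ and $b_0$ about $v$ through $2\pi j/3$. The *pinwheel* has the *spokes* $va_j$ and the *blades* $a_jb_j$, with indices taken modulo 3.

The ray from $a_0$ through $b_0$ lies on the line $x+y=1$. The ray from $a_1$ through $b_1$ and the spokes $va_1$ and $va_2$ lie in $x+y<1$. By symmetry, the pinwheel is plane, and it remains plane if the blades are prolonged beyond the points $b_j$.

The blade $a_jb_j$ crosses the ray from $v$ through $a_{j+1}$ at a point $p_j$ at distance $1+\sqrt3$ from $v$, that is, behind $a_{j+1}$. Let $D$ be the union of the three triangles $va_jp_j$. The only vertices of the pinwheel in $D$ are $v,a_0,a_1,a_2$. Every segment from $v$ to a point outside $D$ crosses a blade.

Start with a single edge and repeat the following step $\lfloor (n-2)/5\rfloor$ times. Choose a leaf $z$ with incident edge $zu$. Place a very small similar copy of the pinwheel so that $a_0=z$ and its blade $a_0b_0$ runs along $zu$. Omit $b_0$, and let $zu$ take the role of this blade. This adds five vertices. If the copy is small enough, the tree stays plane, the copy avoids all earlier regions $D$, and its own region $D$ contains no earlier vertex except $z$. All leaves remain outside the regions $D$.

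Finally, attach at most four short edges at a leaf to reach $n$ vertices, and perturb the points into general position. The copies of $v$ have the required property. ∎

*Proof of the lower bound in Theorem 1.* A tree compatible with the one in Proposition 8 must use a black edge at each of the specified vertices, and these edges are distinct. This gives $d(T)\ge\lfloor (n-2)/5\rfloor$. A tree with a vertex of degree $n-1$ gives $d(T)\ge1$. ∎

*Proof of Corollary 3.* Section 4.1 provides a triangulation $\Delta\supseteq T$ for which $\Delta\setminus T$ has at most $\max\{2,\lfloor (n+3)/5\rfloor\}$ components. Take a rooted spanning tree in each component and process its vertices from the bottom up. At each non-root vertex, add the edge to its parent exactly if the number of edges added at the vertex so far has the wrong parity. Only the roots can be exceptions.

For the lower bound, take the tree from Proposition 8 and let $R$ contain the specified vertices. None of them can receive a new edge. ∎

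## 5 Conclusions and future work

We determined the exact number of edges that a plane spanning tree may be forced to share with a compatible one. Equivalently, for $n\ge7$, one compatible step can always replace $\lceil (4n-3)/5\rceil$ of the $n-1$ edges, and this is best possible. We close with two questions.

- Our algorithm meets the worst-case bound but need not find the best compatible tree for a given input. Can $d(T)$ be computed in polynomial time?
- For edge-disjoint compatible matchings of trees and polygons, the bounds of [3] do not match. For polygons, the guaranteed number of edges lies between roughly $n/4$ and $n/3$. Can the assignment of ears to owners help to close these gaps?
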